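\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\rat}{\mathbb Q}
\newcommand{\real}{\mathbb R}
\newcommand{\intg}{\mathbb Z}
\newcommand{\nat}{\mathbb N}
\newcommand{\alg}{\overline\rat}
\newcommand{\algt}{\alg^{\times}}
\newcommand{\tor}{\mathrm{Tor}}
\newcommand{\gal}{\mathrm{Gal}}
\newcommand{\norm}{\mathrm{Norm}}
\newcommand{\rad}{\mathrm{Rad}}
\newcommand{\ord}{\mathrm{ord}}

\title{The degrees of the factors attaining the metric Mahler measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Samuels proved that the infimum defining the metric Mahler measure of $\alpha$ is attained by roots of elements of the Galois closure of $\rat(\alpha)$. We replace this infinite set by an effectively computable finite set, which serves for all the $t$-metric Mahler measures at once. We then prove that the degrees of the attaining factors can be bounded in terms of $\deg\alpha$ and $t$ if and only if $t<1$. In particular, no such bound exists for the metric or the ultrametric Mahler measure. This answers a question of Jankauskas and Samuels. We also show that the metric Mahler measure need not be attained in the Galois closure itself.
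\end{abstract}

\maketitle

\section{Introduction}

For each place $v$ of a number field $K$, lying over the place $p$ of $\rat$, let $|\cdot|_v$ be the extension of the usual absolute value of $\rat_p$, raised to the power $[K_v:\rat_p]/[K:\rat]$. The logarithmic {\it Weil height} and {\it Mahler measure} of $\alpha\in K^\times$ are
\begin{equation*}
h(\alpha)=\sum_v\log\max\{1,|\alpha|_v\}\quad\text{and}\quad m(\alpha)=\deg\alpha\cdot h(\alpha),
\end{equation*}
and we put $M(\alpha)=\exp m(\alpha)$. Both $h$ and $m$ vanish exactly at the roots of unity. By Northcott's Theorem \cite{Northcott}, only finitely many algebraic numbers have degree and height below a given bound. Lehmer's problem \cite{Lehmer} asks whether the positive values of $m$ stay away from $0$ when the degree is unrestricted.

A {\it representation} of $\alpha\in\algt$ is a factorization $\alpha=\alpha_1\cdots\alpha_N$ in $\algt$. For $0<t\le\infty$, the {\it $t$-metric Mahler measure} is
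\begin{equation*}
m_t(\alpha)=\inf\Big\{\Big(\sum_{i=1}^N m(\alpha_i)^t\Big)^{1/t}:N\in\nat,\ \alpha=\alpha_1\cdots\alpha_N\Big\},
\end{equation*}
with $\max_i m(\alpha_i)$ as the quantity to be minimized when $t=\infty$. A representation attaining the infimum is called {\it $t$-optimal}. The function $M_1=\exp m_1$ is the metric Mahler measure of Dubickas and Smyth \cite{DubSmyth}, and $M_\infty=\exp m_\infty$ is the ultrametric Mahler measure of Fili and Samuels \cite{FiliSamuels}.

Let $K_\alpha$ be the Galois closure of $\rat(\alpha)$, and let $\rad(K)$ be the group of algebraic numbers having a positive power in $K^\times$. Samuels \cite{Infimum} proved, for $t=1$ and $t=\infty$, that $\alpha$ has a $t$-optimal representation with factors in $\rad(K_\alpha)$. He treated the remaining $t$ in \cite{Collection}, and reduced the computation of the value $m_\infty(\alpha)$ to a finite search in \cite{Finiteness}. He later showed \cite{Abelian} that some finite set contains a $t$-optimal representation for every $t<\infty$, but left open the problem of determining one (see also \cite{JankSamuels}). Our first theorem does this, and it controls all of the optimal representations.

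\begin{thm}\label{Effective}
Suppose that $\alpha\in\algt$ is not a root of unity. One can effectively compute a finite subset of $\rad(K_\alpha)$ in which the infimum in $m_t(\alpha)$ is attained for every $t\in(0,\infty]$. One can also compute a bound, independent of $t$, for the degrees of the non-torsion factors in all $t$-optimal representations of $\alpha$ with $t<\infty$. For a given $t<\infty$, these degrees are at most
\begin{equation*}
[K_\alpha:\rat]\cdot A^{(t+1)2^{A^t}},
\end{equation*}
where $A=m(\alpha)/\eta$ and $\eta$ is the least positive height of an element of $K_\alpha$.
\end{thm}

These bounds depend on the height of $\alpha$, and the main question is whether they must. Jankauskas and Samuels \cite{JankSamuels} proved that rational factors suffice when $\alpha$ is rational. They asked \cite[Question 1.5]{JankSamuels} whether factors of degree at most $\deg\alpha$ always suffice, and a positive answer is suggested in \cite{Abelian}. Our main result determines the values of $t$ for which there is any bound in terms of $\deg\alpha$.

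\begin{thm}\label{Main}
\
\begin{enumerate}[(i)]
\item If $0<t<1$ and $d\in\nat$, there is a constant $C(d,t)$ with the following property. Whenever $\deg\alpha\le d$, every non-torsion factor of every $t$-optimal representation of $\alpha$ has degree at most $C(d,t)$.
\item There is an absolute constant $d_0$ with the following property. For all $1\le t<\infty$ and $k\in\nat$, there exists $\alpha$ with $\deg\alpha\le d_0$ such that every $t$-optimal representation of $\alpha$ has a non-torsion factor of degree divisible by $2^k$.
\item For every prime $p\ge5$, there is a cubic number $\alpha$ such that every $\infty$-optimal representation of $\alpha$ has a non-torsion factor of degree divisible by $p$.
\end{enumerate}
\end{thm}

Thus both theorems of \cite{Infimum} require roots of unbounded order, even for numbers of bounded degree. Our proof of (i) does not give a value for $C(d,t)$. We have not determined the least possible $d_0$, nor whether (iii) has a quadratic analog.

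Samuels \cite[Section 2]{Infimum} also suggested that the factors might always be taken in $K_\alpha$. This was disproved for $t>1$ in \cite{JankSamuels}, by examples which do not cover the original metric Mahler measure. It fails there as well.

\begin{thm}\label{Example}
For each $0<t<\infty$, there is a root $\alpha$ of an integer such that every $t$-optimal representation of $\alpha$ has a factor outside $K_\alpha$ and a factor of degree $2\deg\alpha$. For $t\ge1$ one may take $\alpha=3^{3/7}$.
\end{thm}

In section \ref{Reducing} we recall the reduction of \cite{Infimum} and prove Theorem \ref{Effective}. The three parts of Theorem \ref{Main} are proved, independently of one another, in sections \ref{Small}, \ref{Middle} and \ref{Infinite}. Theorem \ref{Example} is proved in section \ref{Location}.

\section{Reducing to finitely many representations}\label{Reducing}

Let $K$ be a Galois number field. We write the $\rat$-vector space $V=\rad(K)/\tor(\algt)$ additively, use the same letter for a number and its class, and let $\Lambda$ be the image of $K^\times$. The height is a norm on $V$.

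A {\it term} is a pair $(y,L)$, where $y\in K^\times$ is not a root of unity and $L\in\nat$. We call $m(y)$ its {\it measure} and $L$ its {\it denominator}. An {\it expansion} of $x\in V$ is a finite list of terms with $x=\sum_i y_i/L_i$. For $t<\infty$ its {\it cost} is $\sum_i m(y_i)^t$. Pairs in which $y$ is a root of unity are always discarded. The following lemma restates the argument of \cite[Theorem 2.1]{Infimum}, keeping track of degrees.

\begin{lem}\label{Reduction}
Suppose that $\alpha=\alpha_1\cdots\alpha_N\in\rad(K)$. Put $L_i=[K(\alpha_i):K]$ and $y_i=\norm_{K(\alpha_i)/K}(\alpha_i)$. Then $\alpha=\sum_iy_i/L_i$ in $V$, and
\begin{equation*}
m(y_i)\le m(\alpha_i),\qquad L_i\mid\deg\alpha_i,\qquad \deg\alpha_i\le[K:\rat]L_i.
\end{equation*}
Conversely, any expansion of $\alpha$ gives a representation $\alpha=\zeta\prod_iy_i^{1/L_i}$ in which $\zeta$ is a root of unity and $m(y_i^{1/L_i})\le m(y_i)$.
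\end{lem}
\begin{proof}
The identity in $V$ follows by taking norms to $K$ from a field containing every $\alpha_i$. Since $K$ is Galois, $\alpha_i$ has the same minimal polynomial over $K$ as over $F=K\cap\rat(\alpha_i)$. Hence $y_i\in F$ and $\deg\alpha_i=L_i[F:\rat]$, while $h(y_i)\le L_ih(\alpha_i)$. For the converse, taking an $L$th root divides the height by $L$ and multiplies the degree by at most $L$.
\end{proof}

For $t<\infty$, it follows that $m_t(\alpha)^t$ is the infimum of the costs of the expansions of $\alpha$. By Northcott's Theorem only finitely many costs lie below a given bound, so there is an {\it optimal} expansion, that is, one of least cost. A $t$-optimal representation gives an optimal expansion with $m(y_i)=m(\alpha_i)$, so each non-torsion factor gives a term. To bound the degrees of these factors, it is therefore enough to bound the denominators in optimal expansions. Note that any sublist of an optimal expansion is an optimal expansion of its own sum. In particular, no non-empty subsum vanishes.

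The next lemma is the classical argument for bounding a sum of unit fractions.

\begin{lem}\label{Gap}
Let $x,y_1,\ldots,y_N$ lie in a subgroup of a normed space whose non-zero elements have norm at least $\eta>0$, and suppose that $\|y_i\|\le A\eta$. If $x=\sum_iy_i/L_i$ with $L_i\in\nat$, and no non-empty subsum vanishes, then $L_i\le(NA)^{2^{N-1}}$ for all $i$.
\end{lem}
\begin{proof}
Assume that $L_1\le\cdots\le L_N$. The element $L_1\cdots L_{j-1}\sum_{i\ge j}y_i/L_i$ is non-zero and lies in the subgroup. Hence $L_j\le NA\,L_1\cdots L_{j-1}$, and $L_j\le(NA)^{2^{j-1}}$ by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Effective}]
Take $K=K_\alpha$ and $t<\infty$. An optimal expansion of $\alpha$ costs at most $m(\alpha)^t$. It thus has at most $A^t$ terms, and its numbers $y_i$ belong to the finite set
\begin{equation*}
Y=\{y\in K^\times:0<m(y)\le m(\alpha)\}.
\end{equation*}
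Lemmas \ref{Reduction} and \ref{Gap} give the explicit bound.

We now remove the dependence on $t$. One can list $Y$, compare the algebraic numbers $M(y)$, and find the linear relations among the elements of $Y$ by computing in a group of $S$-units. Let $\mu_1>\cdots>\mu_r$ be the values of $m$ on $Y$. Let $W_0$ be the span of $Y$ in $V$, and let $W_j$ be the span of those $y\in Y$ with $m(y)<\mu_j$, so that $W_r=0$. Choose linear projections $\pi_j:W_0\to W_j$. A multiple $(a/b)y$ is a sum of $|a|$ terms $(y^{\pm1},b)$. We can therefore compute $C$ such that every $\pi_j(y)$, with $y\in Y$ and $1\le j<r$, has an expansion with at most $C$ terms, all of measure at most $\mu_{j+1}$. Choose $T\in\nat$ with $\mu_j^T>C\mu_{j+1}^T$ for all $j<r$.

For $t\le T$ we already have uniform bounds for the number of terms and their denominators, so consider an optimal expansion with $t>T$. No non-empty subsum of its terms of measure $\mu_j$ lies in $W_j$. For $j=r$ this was noted above. For $j<r$ such a subsum would equal $\sum\pi_j(y_i)/L_i$, which has a cheaper expansion.

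Suppose that the terms of measure greater than $\mu_j$ have been confined to a computable finite list of possibilities. The sum $x$ of the other terms then lies in a computable finite subset of $W_{j-1}$. For each such $x$, compute one expansion with measures at most $\mu_j$. Its length bounds the number of terms of measure $\mu_j$ in the optimal expansion. Lemma \ref{Gap}, applied to the lattice generated by $x$ and $Y$ in $W_0/W_j$, then bounds their denominators. By induction on $j$, we obtain a finite list containing every expansion of $\alpha$ that is optimal for some $t<\infty$.

One member of this list is optimal for arbitrarily large $t$. Letting $t\to\infty$ shows that it minimizes $\max_im(y_i)$ among all expansions. Lemma \ref{Reduction} now gives both the finite set and the uniform bound.
\end{proof}

\section{Proof of Theorem \ref{Main} for $t<1$}\label{Small}

Fix $0<t<1$, and put $G=\gal(K/\rat)$ and $n=|G|$. Since $z^t$ is concave, it is cheaper to enlarge a large term slightly than to keep a small one. We use this to remove the late terms of a long expansion. Three lemmas are needed.

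\begin{lem}\label{Decay}
Suppose that $Dx\in\Lambda$, where $D\in\nat$. Take an optimal expansion of $x$, of cost $\sigma^t>0$, ordered so that $g_i=h(y_i)/L_i$ is non-increasing. Then
\begin{equation*}
\sum_{i\ge k}g_i\le k^{1-1/t}\sigma,\qquad \sigma\le(nD)^{1/(1-t)}g_1,\qquad L_1\le(nD)^{1/(1-t)}.
\end{equation*}
\end{lem}
\begin{proof}
From $\sum g_i^t\le\sigma^t$ we get $g_k\le k^{-1/t}\sigma$ and $\sum_{i\ge k}g_i\le g_k^{1-t}\sigma^t$, which give the first inequality. Comparison with the single term $(Dx)/D$ gives $\sigma\le nDh(x)\le nDg_1^{1-t}\sigma^t$, which is the second. The third follows since $L_1g_1\le\sigma$.
\end{proof}

For each place $p$ of $\rat$, fix an extension $|\cdot|_p$ of the usual absolute value to $K$. For $y\in K^\times$ put $f_y(p)=(\log|\tau y|_p)_{\tau\in G}\in\real^G$, and define $f_x$ for $x\in V$ by linearity. With $\|v\|=\frac1{2n}\sum_\tau|v_\tau|$ and $\|f\|=\sum_p\|f(p)\|$, we have $\|f_x\|=h(x)$.

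For a subfield $F$ of $K$ and a prime $p$, let $\Lambda_{F,p}=\{f_y(p)/\log p:y\in F^\times\}$. This subgroup of $n^{-1}\intg^G$ has a basis indexed by the primes of $F$ above $p$. The basis vectors have disjoint supports and entries in $[0,1]$. Hence, for a given $G$, there are only finitely many possibilities for $\Lambda_{F,p}$.

An {\it $F$-divisor} is a finitely supported function $p\mapsto f(p)\in\real^G$ such that $f(p)\in\Lambda_{F,p}\log p$ for $p<\infty$, the entry $f(\infty)_\tau$ depends only on the place of $F$ induced by $\tau$, and the sum of all entries of $f$ is $0$. Write $\delta_F=\log|\mathrm{disc}\,F|$.

\begin{lem}\label{Minkowski}
If $f$ is an $F$-divisor, then $\|f-f_y\|\le\delta_F$ for some $y\in F^\times$. If $F=\rat(z)$ and $m(z)>0$, then $\delta_F\ll_n m(z)$.
\end{lem}
\begin{proof}
Minkowski's convex body theorem gives $y\in F^\times$ such that the entries of $f_y-f$ are at most $0$ at each prime, and at most $\delta_F/(2[F:\rat])$ at $\infty$. These entries sum to $0$, so the first claim follows. The discriminant of $F$ divides that of the minimal polynomial of $z$ over $\intg$. By \cite{Mahler}, the latter is at most $n^nM(z)^{2n-2}$ in absolute value. Finally, $m(z)\gg_n1$ by Northcott's Theorem.
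\end{proof}

The third lemma is a rounding argument of the kind used by Beck and Fiala \cite{BeckFiala}.

\begin{lem}\label{Rounding}
For $1\le i\le r$, let $f_i$ be an $F_i$-divisor and let $L_i\in\nat$. Let $P$ be a finite set of primes. There are vectors $e_i(p)\in L_i\Lambda_{F_i,p}\log p$, for $p\in P$, such that
\begin{equation*}
\sum_{p\in P}\Big\|\sum_i\frac{f_i(p)-e_i(p)}{L_i}\Big\|\le n\sum_{p\in P}\log p+2r\max_{p\in P}\log p.
\end{equation*}
Moreover, replacing $f_i(p)$ by $e_i(p)$ for all $p\in P$ increases neither the sum of the positive entries of $f_i$ nor the absolute value of the sum of its negative entries.
\end{lem}
\begin{proof}
Write each $f_i(p)/(L_i\log p)$ in the basis of $\Lambda_{F_i,p}$, changing signs of basis vectors so that all coordinates are non-negative. Let each coordinate vary between its floor and its ceiling, subject to two kinds of linear equation. For each $i$, the two sums in the statement are to remain fixed. For each $p$, the $n$ entries of $\sum_if_i(p)/L_i$ are to remain fixed.

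Take a vertex of the resulting polytope, and let $a_p$ be the number of its non-integral coordinates belonging to $p$. The columns of the linear system that correspond to non-integral coordinates are independent. Those belonging to $P'=\{p:a_p>n\}$ meet at most $2r+n|P'|$ equations, so $\sum_{p\in P'}(a_p-n)\le2r$. Round the non-integral coordinates down to obtain the $e_i(p)$. The error at $p$ is at most $a_p\log p$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main} (i)]
Suppose that the assertion fails. Then there is a sequence of Galois fields $K$, all with the same group $G$, and of optimal expansions of elements of $\Lambda$, whose largest denominators tend to infinity. We suppress the index of this sequence and pass to subsequences freely. Limits and the symbol $o(\cdot)$ refer to this sequence unless stated otherwise.

Order each expansion as in Lemma \ref{Decay}, and put $m_i=m(y_i)$, $F_i=\rat(y_i)$ and $f_i=f_{y_i}$. Applied to the terms with $i\ge j$, that lemma gives $L_j\le(nL_1\cdots L_{j-1})^{1/(1-t)}$. So each $L_j$ is bounded, and the number of terms tends to infinity. By a diagonal argument, we may assume that $L_i$ and $H_i=\gal(K/F_i)$ are eventually constant for each $i$. After deleting finitely many initial terms and renumbering, we may assume that each subgroup occurring in $H_1,H_2,\ldots$ occurs infinitely often. The sum $x$ of the expansion now satisfies $Dx\in\Lambda$ for a fixed $D$.

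For $I=\{1,\ldots,j_0\}$ put $\Gamma_p=\sum_{i\in I}L_i^{-1}\Lambda_{F_i,p}$. Choose $j_0$ so large that every $H_i$ occurs with an index in $I$, and so that
\begin{equation}\label{Stable}
(nD)^{-1}\intg^G\cap\sum_{i<k}L_i^{-1}\Lambda_{F_i,p}\subseteq\Gamma_p
\end{equation}
for all $k$ and all primes $p$, with $L_i$ and $H_i$ given their eventual values. This is possible because the left side is an increasing chain in a finitely generated abelian group, and only finitely many such chains arise. Put $m_*=\min_{i\in I}m_i$.

We claim that there is a constant $C$ with the following property. For each finite set of indices $J\supseteq I$, there is a finite non-empty set of indices $E$, disjoint from $J$, such that along a subsequence
\begin{equation}\label{Key}
\sum_{i\notin J}m_i^t\le Cm_*^{t-1}U,\qquad\text{where}\quad U=\sum_{i\in E}m_i+|J|\max_{i\in E}m_i.
\end{equation}
In the proof of this claim, implied constants are independent of $J$ and $k$.

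Denote the left side of \eqref{Key} by $\sigma^t$. We may assume that $m_i/\sigma\to\nu_i$ for each $i\notin J$, and then $\sum\nu_i\le1$. Since each $H_i$ recurs infinitely often, Lemma \ref{Minkowski} gives $\delta_{F_i}=o(\sigma)$ for every $i$. For $k>1+\max J$, let $\beta_k=\sum_{i\ge k}y_i/L_i$, let $P_k$ be the set of primes with $f_{\beta_k}(p)\ne0$, and let $W_k=\sum_{p\in P_k}\log p$. We first show that
\begin{equation}\label{Tail}
\lim_{k\to\infty}\ \limsup\frac{h(\beta_k)+W_k}{\sigma}=0.
\end{equation}
For $h(\beta_k)$, this follows from Lemma \ref{Decay} applied to the terms outside $J$. A prime with $f_i(p)\neq0$ divides an extreme coefficient of the minimal polynomial of $y_i$. So the logarithms of these primes are each at most $m_i$, and their sum is at most $2m_i$. The entries of $f_{\beta_k}(p)$ are integer multiples of $(\log p)/D_k$, where $D_k=nDL_1\cdots L_{k-1}$. For $l>k$ we therefore have
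\begin{equation*}
W_k\le2\sum_{k\le i<l}m_i+2nD_kh(\beta_l).
\end{equation*}
Taking limits and then letting $l\to\infty$ gives $\limsup W_k/\sigma\le2\sum_{i\ge k}\nu_i$. This proves \eqref{Tail}.

We now build a competing expansion. Let $E=\{i<k:i\notin J\}$, and let $P$ be the set of primes at which some $f_i$ with $i\in E$ is non-zero. Apply Lemma \ref{Rounding} to $P$ and the indices in $J\setminus I$. For $p\in P$ put
\begin{align*}
r_p&=\sum_{i\in J\setminus I}\frac{f_i(p)-e_i(p)}{L_i}+\sum_{i\in E}\frac{f_i(p)}{L_i}\\
&=f_x(p)-f_{\beta_k}(p)-\sum_{i\in I}\frac{f_i(p)}{L_i}-\sum_{i\in J\setminus I}\frac{e_i(p)}{L_i}.
\end{align*}
The first expression shows that $\sum_p\|r_p\|\ll U$ and that $r_p$ is in the real span of $\Gamma_p$. The second, with \eqref{Stable}, shows that $r_p\in\Gamma_p\log p$ if $p\notin P_k$. Let $r_p'$ be a point of $\Gamma_p\log p$ nearest to $r_p$. Then $\|r'_p\|\le2\|r_p\|$. As only finitely many lattices occur, we have $\sum_p\|r_p-r_p'\|\ll W_k$, and we can write
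\begin{equation*}
r_p'=\sum_{i\in I}\frac{d_i(p)}{L_i},\qquad d_i(p)\in\Lambda_{F_i,p}\log p,\qquad\|d_i(p)\|\ll\|r_p\|.
\end{equation*}
Put $d_i(p)=0$ at the other primes. By assigning each index in $E$ to an index in $I$ with the same field, we also write $\sum_{i\in E}f_i(\infty)/L_i=\sum_{i\in I}d_i(\infty)/L_i$, with $\|d_i(\infty)\|\ll U$.

For $i\in I$, replace $f_i$ by $f_i+d_i$. For $i\in J\setminus I$, replace $f_i(p)$ by $e_i(p)$ for all $p\in P$. In both cases, add a multiple of $(1,\ldots,1)$ at $\infty$ to make the sum of the entries $0$. We obtain $F_i$-divisors $f_i'$ with
\begin{equation*}
\|f_i'\|\le\|f_i\|+O(U)\quad(i\in I),\qquad\|f_i'\|\le\|f_i\|\quad(i\in J\setminus I).
\end{equation*}
The function $f_x-f_{\beta_k}-\sum_{i\in J}f_i'/L_i$ equals $r_p-r_p'$ for $p\in P$, vanishes at the other primes, and is a multiple of $(1,\ldots,1)$ at $\infty$. Its entries sum to $0$, so its norm is $O(W_k)$. Use Lemma \ref{Minkowski} to approximate $f_i'$ by some $y_i'\in F_i^\times$, and put $w=x-\sum_{i\in J}y_i'/L_i$. Then
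\begin{equation*}
h(w)\le h(\beta_k)+O(W_k)+o(\sigma),
\end{equation*}
and $D'w\in\Lambda$, where $D'=D\prod_{i\in J}L_i$ does not depend on $k$. By \eqref{Tail}, we may fix $k$ so large that the term $(D'w)/D'$ eventually costs at most $\sigma^t/2$.

We have $m(y_i')\le m_i+o(\sigma)$ for $i\in J\setminus I$, and $m(y_i')\le m_i+O(U)+o(\sigma)$ for $i\in I$. Compare the optimal expansion with $x=w+\sum_{i\in J}y_i'/L_i$. Since $z^t$ is subadditive and concave, we find that
\begin{equation*}
\sigma^t\le\sigma^t/2+o(\sigma^t)+O(m_*^{t-1}U).
\end{equation*}
This proves \eqref{Key}.

It remains to see that \eqref{Key} is impossible. By Lemma \ref{Decay}, $\sum_{i>j_0}m_i^t\ll m_*^t$. We may thus assume that $m_i/m_*\to\mu_i$ for $i>j_0$, with $\sum\mu_i^t<\infty$. If some $\mu_j$ is $0$, take $J=\{1,\ldots,j-1\}$. Then $\sigma=o(m_*)$ by Lemma \ref{Decay}, while $U\le j\sigma$. This contradicts \eqref{Key}.

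Otherwise, arrange the $\mu_i$ as $a_1\ge a_2\ge\cdots>0$. Let $J$ consist of $I$ and the indices of $a_1,\ldots,a_{r-1}$. In the limit, \eqref{Key} gives
\begin{equation*}
\sum_{i\ge r}a_i^t\le C\Big(\sum_{i\ge r}a_i+(j_0+r)a_r\Big).
\end{equation*}
Since $a_i\to0$, we get $\sum_{i\ge r}a_i^t\le C'ra_r$ for all large $r$. Hence $a_r^{1-t}\ge1/(C'r)$ and $a_{2r}^t\le C'a_r$. Along $r=2^l$, the second inequality makes $a_r$ decay doubly exponentially in $l$, while the first allows only exponential decay. This contradiction completes the proof.
\end{proof}

\section{Proof of Theorem \ref{Main} for $1\le t<\infty$}\label{Middle}

We work over $K=\rat(\sqrt{-1})$. The Mahler measure of $y\in K^\times$ is the larger of the norms of its numerator and denominator in $\rat(y)$. A large prime on one side therefore lets us place smaller primes on the other side at no cost. We shall arrange that the best use of this freedom forces ever larger denominators.

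By Dirichlet's theorem, choose primes $q_1,q_2,q_3$ with
\begin{equation*}
q_j\equiv-1\pmod{31},\qquad q_j\equiv1\pmod{8\cdot17\cdot79\,q_1\cdots q_{j-1}},
\end{equation*}
and put $Q=17\cdot79\,q_1q_2q_3$. By quadratic reciprocity, $31$ is a non-square modulo $q_j$, while $-1$, $2$ and the primes dividing $Q/q_j$ are squares. Extend $q_s$ to all $s\ge1$ with period $3$, and set $k_s=\lfloor(s-1)/2\rfloor$,
\begin{equation*}
L_s=17q_s2^{k_s+1},\qquad L_s'=79q_s2^{k_s+1},\qquad\lambda_s=\frac1{L_s}-\frac1{L_s'}=\frac{31}{17\cdot79\,q_s2^{k_s}}.
\end{equation*}
The integers $L_1,L_1',L_2,L_2',\ldots$ are distinct, and $\lambda_s$ is not of the form $1/L$ or $2/L$.

\begin{lem}\label{TwoFractions}
If $\lambda_s=1/L\pm1/L'$ with $L,L'\in\nat$, then the positive summands total at most $1/L_s$. Equality holds only for $1/L_s-1/L_s'$.
\end{lem}
\begin{proof}
Since $\lambda_s<1/L_s$, we may assume that the sign is negative. Write $L'/L=d'/d>1$ in lowest terms. Then $dd'$ divides the denominator of $\lambda_s$, and $31\mid d'-d$. Thus $d'/d=2^e17^a79^bq_s^c\equiv1\pmod{31}$, with $a,b,c\in\{0,\pm1\}$. The group $(\intg/31\intg)^\times/\langle2\rangle$ is cyclic of order $6$. It is generated by $17\equiv79$, and $q_s$ has order $2$ in it. So $6\mid a+b+3c$, which forces $c=0$, $a=-b$ and then $5\mid e$. The least number $32^j(79/17)^b$ exceeding $1$ is $79/17$. As $1/L=\lambda_s/(1-d/d')$, the lemma follows.
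\end{proof}

We call the vectors $\pm(1,0)$, $\pm(0,1)$, $\pm(1,-1)$ and $\pm(1,1)$ {\it atoms}. Let $\mathcal R_s$ be the ring obtained from $\intg$ by inverting $2Q/q_s$.

\begin{lem}\label{Atoms}
Let $u$ be an atom. Suppose that $f\in\lambda_su+\mathcal R_s^2$ is a sum of at most two vectors $a/L$, where each $a$ is an atom and $L\in\nat$. Then each of these atoms is $\pm u$.
\end{lem}
\begin{proof}
Put $q=q_s$. All units of $\mathcal R_s$ are squares modulo $q$, so $qf\equiv\nu u\pmod q$ for a non-square $\nu$. The determinant of two independent atoms is $\pm1$ or $\pm2$. Suppose that $f=a/L+a'/L'$ with $a,a'$ independent and, say, $\det(u,a')\ne0$. Then
\begin{equation*}
(q/L)\det(a,a')=\det(qf,a')\equiv\nu\det(u,a')\pmod q.
\end{equation*}
So $q/L$ belongs to $\mathcal R_s$ and is a non-square modulo $q$. In particular $q\mid L$, which makes $q/L$ a unit of $\mathcal R_s$, a contradiction. Hence all the atoms are $\pm a$ for a single $a$. Then $\det(f,a)=0$, so $\det(u,a)\equiv0\pmod q$ and $a=\pm u$.
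\end{proof}

We next describe a model for the valuations of an expansion at split primes. Its data are finitely many {\it sites} $j$, each with a {\it weight} $w_j>0$ and a {\it target} $b_j\in\rat^2$. A {\it model term} is either {\it rational}, with the single generator $(1,1)$, or {\it quadratic}, with the generators $(1,0)$ and $(0,1)$. It has a denominator $L\in\nat$ and, at each site, a vector $v_j$ which is an integer combination of its generators. Let $v_j^+$ be the sum of the positive coefficients of this combination, and $-v_j^-$ the sum of the negative ones. Put
\begin{equation*}
A=\sum_jw_jv_j^+,\qquad B=\sum_jw_jv_j^-,
\end{equation*}
and call $\max\{A,B\}$ the {\it size} of the model term. A {\it solution} is a finite list of model terms such that, at each site $j$, the vectors $v_j/L$ sum to $b_j$. Its {\it cost} is the sum of the $t$th powers of the sizes.

\begin{lem}\label{Model}
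Let $1\le t<\infty$ and $R\in\nat$. There exist sites with targets in $Q^{-1}\intg^2$, and numbers $c<c'$, such that some solution has cost $c$, and every solution of cost at most $c'$ has a term with denominator $L_R$.
\end{lem}
\begin{proof}
We construct the sites together with a reference solution, whose terms are $T_s$ and $T_s'$ for $1\le s\le R$, with denominators $L_s$ and $L_s'$. For odd $s$ these two terms are quadratic, and we put $u_s=(1,0)$. For even $s$ they are rational, and we put $u_s=(1,1)$. The {\it spare vectors} of $T_s'$ are its generators, and those of $T_s$ are the negatives of its generators.

For $s\ge3$, the following table names two earlier terms, called the {\it suppliers} for $s$, a spare vector $z_i$ of each, and a linear form $\psi$.
\begin{equation*}
\begin{array}{c|cc|cc|c}
&\text{first supplier}&z_1&\text{second supplier}&z_2&\psi(x_1,x_2)\\\hline
s\text{ odd}&T_{s-1}'&(1,1)&T_{s-2}'&(0,1)&x_2\\
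s\text{ even}&T_{s-1}'&(1,0)&T_{s-1}&(0,-1)&x_1-x_2
\end{array}
\end{equation*}
We have $z_1-z_2=u_s$ and $\psi(z_1)=\psi(z_2)=1$, while $\psi\le0$ on the other spare vectors of the suppliers. The denominators of the suppliers are units of $\mathcal R_s$ and are divisible by $2^{k_s}$. Choose $\rho_1\in2^{-k_s}\intg\cap[0,1)$ with $\lambda_s+\rho_1\in Q^{-1}\intg$, and put $\rho_2=1-\rho_1$. Let the integer $N_i$ be $\rho_i$ times the denominator of the $i$th supplier.

For each $s$ we introduce three sites $s$, $s^-$ and $s^+$. Vectors that are not mentioned are $0$.
\begin{itemize}
\item At $s$, the term $T_s$ has vector $u_s$, the term $T_s'$ has $-u_s$, and the $i$th supplier has $N_iz_i$. The target is $(\lambda_s+\rho_1)u_s+z_2$ if $s\ge3$, and $\lambda_su_s$ if $s\le2$.
\item At $s^-$, the term $T_s$ has vector $-L_su_s$, and the target is $-u_s$.
\item At $s^+$, the term $T_s'$ has vector $L_s'u_s$, and the target is $u_s$.
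\end{itemize}
Give the site $s$ the weight $w_s=\varepsilon^s$, where $\varepsilon$ is small in terms of $R$ and $t$. Asymptotic notation in this proof refers to $\varepsilon\to0$. Choose the weights of $s^-$ and $s^+$ so that $A=B=w_s$ for both $T_s$ and $T_s'$. These weights are $(1-O(\varepsilon))w_s/L_s$ and $(1-O(\varepsilon))w_s/L_s'$. The reference solution has cost $c=2\sum_{s\le R}w_s^t$, and we put $c'=c+\varepsilon w_R^t$.

Take any solution of cost at most $c'$, and reveal its sites in the order $1,1^-,1^+,2,\ldots$, computing $A$ and $B$ from the sites revealed so far. Sizes never decrease. Since $t\ge1$, an increase of $\delta$ in a size increases the cost by at least $\delta^t$. We prove by induction that, once $s^+$ is revealed, the non-zero terms agree with those of the reference solution. Assume this for $s-1$. The cost can then increase by at most $(2+O(\varepsilon))w_s^t$.

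Consider the site $s$, and let $v$ be the vector of a term there. Put $N=N_i$ for the $i$th supplier, and $N=0$ for every other term. Before $s$ is revealed, the term has $|A-B|=(N+O(\varepsilon))w_s$, and its spare vectors contribute to the smaller side. Remove from $v$ as many of the spare vectors occurring in it as possible, up to a limit of $N$. Call the remainder $\tilde v$, and put $e=\max\{\tilde v^+,\tilde v^-\}$. Then $\tilde v$ is a sum of $e$ atoms. These are $\pm(1,1)$ for a rational term, and different from $\pm(1,1)$ for a quadratic term. The size grows by at least $(1-O(\varepsilon))ew_s$, so the numbers $e$ sum to at most $2$.

Let $f$ be the sum of the vectors $\tilde v/L$. Let $z_i'$ be the vector removed from the $i$th supplier, and $L^{(i)}$ the denominator of that supplier. Then
\begin{equation*}
f=\lambda_su_s+\frac{N_1z_1-z_1'}{L^{(1)}}+\frac{N_2z_2-z_2'}{L^{(2)}},
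\end{equation*}
where the last two summands are absent if $s\le2$. By Lemma \ref{Atoms}, all the atoms are $\pm u_s$. For $s\geq3$ it follows that $\psi(f)=0$, which forces $z_i'=N_iz_i$. In all cases, then, $f=\lambda_su_s$. Since $\lambda_s$ is not of the form $1/L$ or $2/L$, there are exactly two atoms, and they belong to different terms. These terms are of the same kind as $T_s$, and they express $\lambda_s$ as a sum of two signed unit fractions.

A term with the atom $\pm u_s$ now has $A-B=(\pm1+O(\varepsilon))w_s$. Every other term has $A-B=O(\varepsilon w_s)$. The cost has grown by at least $(2-O(\varepsilon))w_s^t$, so no size can grow by more than $o(w_s)$ from here on. At the site $s^-$, therefore, a term with the atom $u_s$ has $v^+=0$ and $v^-\le L_s$, a term with the atom $-u_s$ has $v^-=0$, and all other terms have $v=0$. The target is $-u_s$, so
\begin{equation*}
1=\sum\frac{v^--v^+}{L}\le L_s\sum_{\text{terms with atom }u_s}\frac1L.
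\end{equation*}
By Lemma \ref{TwoFractions}, equality holds, and the two terms have atoms $u_s$ and $-u_s$ and denominators $L_s$ and $L_s'$. These denominators have not occurred before, so both terms vanish at all earlier sites. Equality also shows that their vectors at $s^-$ are $-L_su_s$ and $0$.

After $s^-$, the only term for which $A-B$ is not $O(\varepsilon w_s)$ is the one with denominator $L_s'$. It alone can be non-zero at $s^+$, so its vector there is $L_s'u_s$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main} (ii)]
Apply Lemma \ref{Model} with $R=2k$, so that $2^k\mid L_R$. As $\Omega\to\infty$, the prime number theorem for progressions provides distinct primes $p_j\equiv1\pmod4$, one for each site, with $\log p_j\sim\Omega w_j$. Write $p_j=\pi_j\bar\pi_j$ in $\intg[\sqrt{-1}]$ and $b_j=(b_{j1},b_{j2})$, and choose $\alpha$ with
\begin{equation*}
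\alpha^Q=\prod_j\pi_j^{Qb_{j1}}\bar\pi_j^{Qb_{j2}}.
\end{equation*}
Then $\alpha\in\rad(K)$ and $\deg\alpha\le d_0=2Q$.

A model term determines the number $\prod_j\pi_j^{v_{j1}}\bar\pi_j^{v_{j2}}$, whose measure is at most $(1+o(1))\Omega$ times the size. Thus $m_t(\alpha)^t\le(1+o(1))\Omega^tc$. Conversely, a term $(y,L)$ determines a model term with $v_j=(\ord_{\pi_j}y,\ord_{\bar\pi_j}y)$, which we declare rational exactly when $y\in\rat$. Then $m(y)$ is at least $(1-o(1))\Omega$ times its size, uniformly in $y$. For large $\Omega$, every optimal expansion of $\alpha$ therefore gives a solution of cost at most $c'$, and so has a term with denominator $L_R$. Lemma \ref{Reduction} finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{Main} for $t=\infty$}\label{Infinite}

Fix a prime $p\ge5$. We construct a cubic field in which the elements of small measure satisfy relations modelled on the addition table of $\intg/p\intg$. Put $\varphi(z)=z^3+z^2$. For a non-zero $b=(b_1,b_2)\in\intg^2$, write $|b|=\max\{|b_1|,|b_2|\}$ and $[b]=b_1/b_2\in\rat\cup\{\infty\}$.

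\begin{lem}\label{Cubic}
Let $u,v\in\nat$ satisfy $1\le u/v\le2$. Suppose that $uv(4v-27u)$ is squarefree and that $\Phi(x,y)=vx^3+vx^2y-uy^3$ is irreducible. Let $\theta$ be the real root of $\varphi(z)=u/v$, and put $\langle b\rangle=b_1-\theta b_2$. Every irrational $y\in\rat(\theta)$ equals $\langle a\rangle/\langle b\rangle$ for independent $a,b\in\intg^2$ whose four entries have no common factor. For any such $a,b$, the content $\kappa$ of the polynomial $\Phi(a-zb)\in\intg[z]$ divides $\det(a,b)$. Moreover, $\kappa M(y)\ge\max\{|\Phi(a)|,|\Phi(b)|\}$, and
\begin{equation}\label{CubicBounds}
v\max\{|a|,|b|\}\ll M(y)\ll v\max\{|a|,|b|\}^3/\kappa
\end{equation}
with absolute implied constants.
\end{lem}
\begin{proof}
A linear relation among $1,\theta,y,y\theta$ gives $a$ and $b$. Suppose that a prime $q$ divides $\det(a,b)$ exactly $e$ times. Choose a basis $e_1,e_2$ of $\intg_q^2$ such that $e_1$ and $q^ee_2$ span the same lattice as $a$ and $b$. Write $\Phi(xe_1+ye_2)=c_0x^3+c_1x^2y+\cdots$, and suppose that $q^{e+1}\mid\kappa$. Then $e\ge1$, as $\Phi$ is primitive, and so $q^2\mid c_0$ and $q\mid c_1$. Hence $q^2$ divides the discriminant $uv^2(4v-27u)$ of $\Phi$. It follows that $q$ divides $v$ exactly once and $q\nmid u$. But then $q^2$ cannot divide the value of $\Phi$ at the primitive vector $e_1$. This contradiction shows that $\kappa\mid\det(a,b)$.

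The minimal polynomial of $y$ is $\pm\Phi(a-zb)/\kappa$, whose extreme coefficients are at most $M(y)$ in absolute value. Also $\kappa M(y)=vt_1t_2t_3$, where $t_i$ is the larger of $|\langle a\rangle|$ and $|\langle b\rangle|$ in the $i$th embedding. For $1\le u/v\le2$, the conjugates of $\theta$ are bounded and uniformly separated. Therefore $\max_it_i\asymp\max\{|a|,|b|\}$, and $t_it_j\gg|\det(a,b)|\ge\kappa$ for $i\ne j$. This gives \eqref{CubicBounds}.
\end{proof}

By \eqref{CubicBounds}, there are absolute constants $C_0$ and $C_1\ge13$ such that, for all $X\ge1$,
\begin{align}
|a|,|b|\le13X\ \text{ and }\ \kappa\ge X^2/2&\implies M(y)\le C_0vX,\label{IsSmall}\\
M(y)\le C_0vX&\implies|a|,|b|\le C_1X.\label{IsShort}
\end{align}
From now on $X$ is large, and implied constants may depend on $p$.

For coprime integers $r,s\in(\sqrt X,2\sqrt X]$, put $D=r^2+rs+s^2$ and
\begin{equation}\label{Fibre}
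a_1=(-r(r+s),D),\qquad a_2=(-s(r+s),D),\qquad a_3=(rs,D).
\end{equation}
These vectors are primitive, and $X\le|a_j|\le12X$. The numbers $[a_j]$ are distinct, and their first two elementary symmetric functions are $-1$ and $0$. Hence they form a fiber of $\varphi$.

Call $\beta\in\rat$ {\it split} if all roots of $\varphi(z)=\varphi(\beta)$ are rational. For a primitive $b$, the number $[b]$ is split only if $(b_1+b_2)(b_2-3b_1)$ is a square. The greatest common divisor of these factors divides $4$, so each is a square or twice a square, up to sign. Thus there are $O(X)$ such vectors with $|b|\le C_1X$.

Let $\Xi$ be the set of $\xi=(x_1,x_2,x_3)\in(\intg/p\intg)^3$ with $x_1+x_2+x_3=0$. A {\it configuration} consists of a triple $a_1(\xi),a_2(\xi),a_3(\xi)$ as in \eqref{Fibre} for each $\xi\in\Xi$, and a vector $c_{i,x}\in\intg^2$ with $|c_{i,x}|\le13X$ for each $i\in\{1,2,3\}$ and $x\in\intg/p\intg$. Put
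\begin{equation*}
\ell_{\xi,i}=\det(a_i(\xi),c_{i,x_i}).
\end{equation*}
A primitive vector $b$ with $|b|\le C_1X$ receives the {\it mark} $x_j$ whenever $\ell_{\xi,i}\mid\det(a_j(\xi),b)$ for some $\xi$, $i$ and $j$.

\begin{lem}\label{Configuration}
For all large $X$, there is a configuration with the following properties.
\begin{enumerate}[(a)]
\item Every $\ell_{\xi,i}$ is a prime in $[X^2/2,X^2]$.
\item If $\xi\ne\xi'$ then $\ell_{\xi,i}\ne\ell_{\xi',i'}$.
\item If $b$ is marked and $[b]$ is split, then $b=\pm a_j(\xi)$ for some $\xi$ and $j$.
\item No vector receives two different marks.
\end{enumerate}
There are $O(1)$ marked vectors $b$, and each has $b_2\ne0$ and $|b|\gg X$.
\end{lem}
\begin{proof}
Choose all the pairs $(r,s)$ and all the vectors $c_{i,x}$ independently and uniformly. For $a$ as in \eqref{Fibre}, the function $\det(a,\cdot)$ takes any given value at $O(1)$ vectors of length at most $C_1X$. It takes every integer value in $[0,X^2]$ at some vector of length at most $13X$. So, for fixed $a$, the probability that $\det(a,c)$ is a prime in $[X^2/2,X^2]$ is $\gg1/\log X$.

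Let $W(c_1,c_2,c_3)$ be the probability, over $(r,s)$, that all three numbers $\det(a_i,c_i)$ are such primes. Then $0\le W\le1$ and $\mathbb EW\gg(\log X)^{-3}$. Three applications of Jensen's inequality, as in the convexity argument of Erd\H os \cite{Erdos}, show that (a) has probability
\begin{equation*}
\mathbb E\prod_{\xi\in\Xi}W(c_{1,x_1},c_{2,x_2},c_{3,x_3})\ge\mathbb E\prod_{\xi\in(\intg/p\intg)^3}W(c_{1,x_1},c_{2,x_2},c_{3,x_3})\ge(\mathbb EW)^{p^3}.
\end{equation*}
It now suffices to show that the probability that (a) holds while (b), (c) or (d) fails is $O(X^{-1/2})$. We shall use the fact that a non-zero polynomial of degree at most $2$ vanishes at a random pair $(r,s)$ with probability $O(X^{-1/2})$. Applied to the pair attached to $\xi'$, this deals with (b).

Under (a), a marked vector satisfies an equation
\begin{equation}\label{Marked}
\det(a_j(\xi),b)=k\,\ell_{\xi,i},\qquad k\in\intg,\quad k=O(1).
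\end{equation}
If $k=0$ then $b=\pm a_j(\xi)$, and otherwise $|b|\gg X$. This proves the last sentence of the lemma. If (c) fails then $k\neq0$. Given $a_j(\xi)$, the $O(X)$ split vectors then leave only $O(X)$ choices for $c_{i,x_i}$. This event has probability $O(1/X)$.

Suppose that (d) fails. Then $b$ satisfies \eqref{Marked} and a second such equation, with data $\xi',i',j',k'$, where $x_j\ne x'_{j'}$. Write $c=c_{i,x_i}$ and $c'=c_{i',x'_{i'}}$.

First let $\xi\ne\xi'$, and fix everything except the pair $(r,s)$ attached to $\xi'$. The first equation leaves $O(1)$ choices for $b$, and the second is a polynomial equation in $(r,s)$. Any two of the first coordinates in \eqref{Fibre}, together with $D$, are linearly independent quadratic forms. As $b_2\ne0$, the equation is therefore non-trivial unless $j'=i'$ and $b=k'c'$. By symmetry, we are left with the case where also $j=i$ and $b=kc$. Then $c$ and $c'$ are parallel, although they were chosen independently. This has probability $O(1/X)$.

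Now let $\xi=\xi'$. Then $j\ne j'$, so we may assume that $k'\ne0$. Fix everything except $c'$. There are $O(1)$ choices for $b$. Indeed, if $i\ne i'$ this follows from the first equation, and if $i=i'$ then $b$ is parallel to $k'a_j(\xi)-ka_{j'}(\xi)\neq0$. The second equation now leaves $O(1)$ choices for $c'$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main} (iii)]
Take a configuration from Lemma \ref{Configuration}. By (a), the vectors $c_{i,x}$ are primitive. Both $a_i(\xi)$ and $c_{i,x_i}$ have the mark $x_i$. Let $Z=2C_1^2X^2$, and let $\mathcal B$ be the set of rational numbers $[b]$ with $|b|\le C_1X$.

Consider the values $\gamma=\varphi([b])$ with $b$ marked. By (c), the discriminant $\gamma(4-27\gamma)$ of $\varphi(z)-\gamma$ is non-zero. Choose distinct primes $q_\gamma>Z$ such that this discriminant is a $q_\gamma$-adic unit, as are all non-zero numbers of the form $\beta$, $\beta-\beta'$ or $\varphi(\beta)-\gamma$ with $\beta,\beta'\in\mathcal B$. We seek $u$ and $v$ subject to the following conditions.
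\begin{enumerate}[(1)]
\item $u\equiv\varphi([a_1(\xi)])\pmod{\ell_{\xi,i}}$ for all $\xi$ and $i$.
\item For every other prime $q\le Z$, the polynomial $\varphi(z)-u$ has no root modulo $q$.
\item $u\equiv\gamma+q_\gamma\pmod{q_\gamma^2}$ for every $\gamma$.
\item $v\equiv1$ modulo the product $N$ of the distinct moduli above.
\item $1\le u/v\le2$, and the real root of $\varphi(z)=u/v$ is at distance $\gg1$ from $[b]$ for every marked $b$.
\item $uv(4v-27u)$ is squarefree.
\end{enumerate}
Condition (1) is consistent by (b). Condition (2) can be met because $\varphi(0)=\varphi(-1)$, so that $\varphi$ is not surjective modulo $q$. Fix one residue class modulo $N$ satisfying (1)--(4). The polynomial $\varphi(z)-u$ is then separable modulo each prime dividing $N$; for (1), note that the first coordinates in \eqref{Fibre} have non-zero differences of size $O(X)$. Hence $uv(4v-27u)$ is prime to $N$.

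Condition (5) holds when $u/v$ lies in a suitable interval of length $\gg1$. So, as $Y\to\infty$, there are $\gg Y^2/N^2$ pairs in our class with $v\le Y$ that satisfy (5). If (6) fails, then some prime $q>Z$, not dividing $N$, either divides both $u$ and $v$ or has its square dividing one of $u$, $v$ and $4v-27u$. Summing over $q$ shows that this excludes $O(Y^2/(N^2Z))+o(Y^2)$ pairs. For large $X$, the required $u$ and $v$ therefore exist.

By (2), $\Phi$ is irreducible, so Lemma \ref{Cubic} applies. Let $F=\rat(\theta)$, let $B=C_0vX$, and let $\Gamma$ be the group generated by the $y\in F^\times$ with $M(y)\le B$.

We next define a homomorphism $\chi:F^\times\to\intg/p\intg$. Each $q_\gamma$ is unramified in $F$, and the primes above it correspond to the irreducible factors of $\varphi(z)-\gamma$ modulo $q_\gamma$. A rational root $\beta$ of $\varphi(z)=\gamma$ gives a prime $\mathfrak q_\beta$ of degree $1$. The norm of $\beta-\theta$ is $\varphi(\beta)-u/v$. So (3) shows that $\beta-\theta$ has order $1$ at $\mathfrak q_\beta$ and order $0$ at the other primes above $q_\gamma$. If instead $\beta\in\mathcal B$ and $\varphi(\beta)\ne\gamma$, then $\beta-\theta$ is a unit above $q_\gamma$.

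For each marked $b$, let $\omega(\mathfrak q_{[b]})$ be its mark. If $[b]$ is not split, choose one other prime above the same $q_\gamma$ and give it the opposite value. Put $\omega=0$ elsewhere, and let $\chi(y)=\sum_{\mathfrak q}\omega(\mathfrak q)\ord_{\mathfrak q}y$. By (c) and the definition of $\Xi$, the values of $\omega$ above each $q_\gamma$ sum to $0$. Hence $\chi(\rat^\times)=0$. For a primitive $b$ with $|b|\le C_1X$, the value $\chi(\langle b\rangle)$ is the mark of $b$ if it has one, and $0$ otherwise.

We claim that $\chi(\Gamma)=0$. Let $y=\langle a\rangle/\langle b\rangle$ be as in Lemma \ref{Cubic}, with $M(y)\le B$. By \eqref{IsShort}, $|a|,|b|\le C_1X$, and so $\kappa\le|\det(a,b)|\le Z$. If $\kappa=1$, then $|\Phi(a)|,|\Phi(b)|\le C_0vX$. By (5) we have $|\Phi|\gg vX^3$ at every marked vector, so neither $a$ nor $b$ is a multiple of one, and $\chi(y)=0$. Otherwise, let $q$ be a prime dividing $\kappa$. Modulo $q$, the vectors $a$ and $b$ span a line on which $\Phi$ vanishes. By (1), (2) and (4), $q$ is some $\ell_{\xi,i}$, and this line is spanned by some $a_j(\xi)$. As $q>C_1X$, the primitive parts of $a$ and $b$ lie on the same line. Both have the mark $x_j$, and again $\chi(y)=0$.

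On the other hand, $a_i(\xi)$ and $c_{i,x_i}$ span a line modulo $\ell_{\xi,i}$ on which $\Phi$ vanishes. So $\langle a_i(\xi)\rangle/\langle c_{i,x_i}\rangle\in\Gamma$ by \eqref{IsSmall}. Also $\prod_i\langle a_i(\xi)\rangle$ is a rational multiple of $\varphi([a_1(\xi)])-\varphi(\theta)$, and hence is rational. Let $e_i(x)$ be the class of $\langle c_{i,x}\rangle$ in $F^\times/\rat^\times\Gamma$, written additively. We have shown that
\begin{equation*}
e_1(x_1)+e_2(x_2)+e_3(x_3)=0\quad\text{whenever}\quad x_1+x_2+x_3=0.
\end{equation*}
Thus $e_1(x+1)-e_1(x)=e_2(1)-e_2(0)$ for every $x$. Summing over $x$ gives $p(e_1(1)-e_1(0))=0$. Therefore $\alpha_0=\langle c_{1,1}\rangle/\langle c_{1,0}\rangle$ satisfies $\alpha_0^p\in\rat^\times\Gamma$ and $\chi(\alpha_0)=1$.

Put $\alpha=\alpha_0^3/\norm_{F/\rat}(\alpha_0)$. Then $\chi(\alpha)=3$, so $\alpha$ is cubic. The homomorphism $y\mapsto y^3/\norm_{F/\rat}(y)$ is trivial on $\rat^\times$. It maps $\Gamma$ into itself, because $M(\norm_{F/\rat}(y))\le M(y)$ for cubic $y$. Hence $\alpha^p\in\Gamma$, and taking $p$th roots shows that $M_\infty(\alpha)\le B$.

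The field $K=K_\alpha$ has degree $6$, since $\Phi$ has negative discriminant. If $y\in K^\times$ and $M(y)\le B$, then $\norm_{K/F}(y)\in\rat^\times\Gamma$. Indeed, this norm is rational if $\deg y\le2$, and has measure at most that of $y$ if $\deg y=6$. If $\deg y=3$, it is either $y^2$ with $y\in F$, or a rational number divided by the conjugate of $y$ that lies in $F$. So $\chi\circ\norm_{K/F}$ vanishes at all such $y$, including the roots of unity, while its value at $\alpha$ is $6$.

By Lemma \ref{Reduction}, an $\infty$-optimal representation of $\alpha$ gives an expansion $\alpha=\sum_iy_i/L_i$ with $M(y_i)\le B$. Multiplying by $\prod_iL_i$ and applying $\chi\circ\norm_{K/F}$ gives $6\prod_iL_i\equiv0\pmod p$. Thus $p$ divides some $L_i$, and hence the degree of the corresponding factor.
\end{proof}

\section{The location of the optimal factors}\label{Location}

Dubickas and Smyth \cite{DubSmyth} already studied the values of $M_1$ at roots of rational numbers. We use such a root here to show that the optimal factors may be forced out of $K_\alpha$.

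\begin{proof}[Proof of Theorem \ref{Example}]
Choose a prime $q=2k+1$ with $k\ge3$ and $k^t>2$, and a prime $\ell$ which is a non-square modulo $q$. For $t\ge1$ we may take $q=7$ and $\ell=3$. The number
\begin{equation*}
\alpha=\ell^{k/q}=\ell^{1/2}\cdot\ell^{-1/(2q)}
\end{equation*}
has degree $q$, and $m_t(\alpha)^t\le2(\log\ell)^t$.

Apply Lemma \ref{Reduction} with $K=\rat$ to a $t$-optimal representation, so that $L_i=\deg\alpha_i$. The integers $e_i=\ord_\ell\,y_i$ satisfy $\sum_ie_i/L_i=k/q$ and $\sum_i|e_i|^t\le2$. If only one $e_i$ were non-zero, it would be divisible by $k$, which is impossible. So exactly two are non-zero, and both are $\pm1$.

Write their denominators as $gd_1$ and $gd_2$, with $d_1$ and $d_2$ coprime. Then $d_1d_2\mid q$. As $k/q$ is not of the form $2/g$, we have $\{d_1,d_2\}=\{1,q\}$ and $g=(q\pm1)/k$. Since $k\ge3$, this forces $g=2$. The representation thus has a factor of degree $2q$, and a quadratic factor whose norm has order $\pm1$ at $\ell$. The only quadratic subfield of $K_\alpha=\rat(\ell^{1/q},e^{2\pi i/q})$ is the one contained in the $q$th cyclotomic field, and $\ell$ is inert in it. Hence the quadratic factor does not belong to $K_\alpha$.
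\end{proof}

\begin{thebibliography}{99}

\bibitem{BeckFiala} J. Beck and T. Fiala, {\it ``Integer-making'' theorems}, Discrete Appl. Math. {\bf 3} (1981), 1--8.

\bibitem{DubSmyth} A. Dubickas and C.J. Smyth, {\it On the metric Mahler measure}, J. Number Theory {\bf 86} (2001), 368--387.

\bibitem{Erdos} P. Erd\H os, {\it On extremal problems of graphs and generalized graphs}, Israel J. Math. {\bf 2} (1964), 183--190.

\bibitem{FiliSamuels} P. Fili and C.L. Samuels, {\it On the non-Archimedean metric Mahler measure}, J. Number Theory {\bf 129} (2009), 1698--1708.

\bibitem{JankSamuels} J. Jankauskas and C.L. Samuels, {\it The $t$-metric Mahler measures of surds and rational numbers}, Acta Math. Hungar. {\bf 134} (2012), 481--498; arXiv:1408.4166.

\bibitem{Lehmer} D.H. Lehmer, {\it Factorization of certain cyclotomic functions}, Ann. of Math. {\bf 34} (1933), 461--479.

\bibitem{Mahler} K. Mahler, {\it An inequality for the discriminant of a polynomial}, Michigan Math. J. {\bf 11} (1964), 257--262.

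\bibitem{Northcott} D.G. Northcott, {\it An inequality in the theory of arithmetic on algebraic varieties}, Proc. Cambridge Philos. Soc. {\bf 45} (1949), 502--509.

\bibitem{Infimum} C.L. Samuels, {\it The infimum in the metric Mahler measure}, Canad. Math. Bull. {\bf 54} (2011), 739--747; arXiv:1408.4165.

\bibitem{Collection} C.L. Samuels, {\it A collection of metric Mahler measures}, arXiv:1408.4885.

\bibitem{Finiteness} C.L. Samuels, {\it The finiteness of computing the ultrametric Mahler measure}, arXiv:1408.5043.

\bibitem{Abelian} C.L. Samuels, {\it Metric heights on an Abelian group}, arXiv:1211.1890.

\end{thebibliography}

\end{document}
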